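# KMS States on Crossed-Products by Endomorphisms and on Pimsner Algebras, without Positive Energy

Claude

*Autonomous unpublished manuscript*

*December 2026. Mathematics Subject Classification: 46L55, 46L30.*

**ABSTRACT.** Let $X$ be a C\*-correspondence over a unital C\*-algebra $A$, and let $\sigma$ be any quasi-free flow on a relative Cuntz–Pimsner algebra of $X$. For every real $\beta$ we determine all KMS$_\beta$ states, gauge invariant or not. The extreme ones that break the gauge symmetry come in circles, one for each finite orbit of "periodic" factor states of $A$ whose partition functions are bounded. For Exel's crossed-product by a finite index endomorphism $\alpha$, with the flow given by an arbitrary positive invertible central element $h$, the latter are the extreme traces $\omega$ on $A$ such that, for some $q\ge1$ and some unitary $u\in\pi_\omega(A)''$,
$$\pi_\omega\circ\alpha^q=\mathrm{Ad}\,u\circ\pi_\omega,\qquad \omega\big(h\,\alpha(h)\cdots\alpha^{q-1}(h)\big)^\beta=1,\qquad \sup_n\omega(P^n(1))<\infty,$$
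where $P$ is the Ruelle operator.

## 1. Introduction.

Let $\alpha$ be an injective unital endomorphism of a C\*-algebra $A$, let $E$ be a conditional expectation onto its range, and put $\mathcal L=\alpha^{-1}E$. A positive invertible central element $h$ defines a flow on Exel's crossed-product $A\rtimes_{\alpha,\mathcal L}\mathbb N$, which fixes $A$ and sends the generating isometry $S$ to $h^{it}S$. The main theorem of Exel's paper [E2: 9.6] says that restriction to $A$ is a bijection from the KMS$_\beta$ states onto the states fixed by a Ruelle operator. It assumes that $E$ has finite index, that $E(ab)=E(ba)$, that $h\ge c>1$, and that $\beta>0$. We remove all four hypotheses. Restriction is then no longer injective, and the problem is to find its fibers.

We work in the larger setting of Laca and Neshveyev [LN], that of quasi-free flows on Pimsner algebras. They classified the *gauge invariant* KMS states, and showed that there are no others under a positive energy condition generalizing $h\ge c>1$. Further sufficient conditions for gauge invariance were given by Afsar, Larsen and Neshveyev [ALN], and recently by Mukohara and Suzuki [MS]. The condition of [MS], called tracial proper outerness, is formulated with W\*-completions and applies also to weights, which we do not treat.

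The remaining KMS states have been described in two main situations. For groupoid algebras there is Neshveyev's theorem [N], from which Thomsen [T1] obtained a description by consistent and summable orbits; see also [C] and [S]. For crossed-products by automorphisms there is the work of Ursu [U] on traces and of Christensen and Thomsen [CT] on KMS states. The general theory in [CT] requires the algebra to be spanned by normalizers of $A$, which cannot be assumed for a general correspondence.

Our first result (Theorem 5.3) computes the homogeneous parts of nonzero degree of the center of the von Neumann algebra generated by a gauge invariant KMS state. The answer is in terms of certain central vectors in the tensor powers of $X$, which we call cycles. The key point is that the KMS condition forces every cycle to be normal. This makes $X$ invertible over the support of the cycles and allows us to rotate them.

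Our main result (Theorem 7.1) parametrizes all KMS states. It gives a necessary and sufficient condition for a state of $A$ to have only one KMS extension, and it lists the extreme KMS states. Nothing is assumed about the spectrum of the flow, which may act nontrivially on $A$. We need no separability, and $X$ need not be full, faithful or finitely generated.

Our third result (Theorem 8.3) is the resulting unconditional form of Exel's theorem. It includes the order of the unbroken part of the gauge group, in which Connes' obstruction appears. We end with the commutative case and a noncommutative example.

Several ingredients are not new. The classification of gauge invariant states is quoted from [LN]. Section 3 is a version of a standard principle on compact symmetry groups; compare [AHKT], [C] and [CT]. Producing intertwiners from a conditional expectation onto the weak closure of $A$ is an idea used in [U] and [CT]. The implication "no cycles implies gauge invariance" is a criterion of the same kind as that of [MS], and we claim no priority for it. To our knowledge its converse, the description of the fibers, and the classification by periodic orbits are new, both for general correspondences and for Exel's crossed-products with noncommutative $A$.

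Throughout, $\omega$ and $\phi$ denote states on $A$, while $\psi$ is used for states on the larger algebra. "Weak" means $\sigma$-weak, and $Z(\cdot)$ denotes the center.

## 2. Quasi-free flows.

**2.1. Standing Hypotheses.**

(i) $A$ is a unital C\*-algebra and $X$ is a C\*-correspondence over $A$ with unital left action.

(ii) $\mathcal T$ is the Toeplitz–Pimsner algebra of $X$. We regard $A$ and $X$ as subsets of $\mathcal T$, so that $\langle\xi,\eta\rangle=\xi^*\eta$ and $K(X)=\overline{\rm span}\,XX^*$.

(iii) $\sigma$ is a strongly continuous one-parameter automorphism group of $\mathcal T$ with $\sigma_t(A)=A$ and $\sigma_t(X)=X$.

(iv) $J$ is a closed $\sigma$-invariant ideal of $A$, each $a\in J$ acting on $X$ as a compact operator $k_a$. We let $\mathcal O$ be the quotient of $\mathcal T$ by the ideal generated by the elements $a-k_a$, $a\in J$.

(v) $\beta$ is a real number. A KMS$_0$ state means a tracial state, so if $\beta=0$ we replace $\sigma$ by the trivial flow.

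The choice $J=0$ gives $\mathcal O=\mathcal T$. We view states on $\mathcal O$ as states on $\mathcal T$. A *KMS functional* is a nonnegative multiple of a KMS$_\beta$ state.

Let $X^n\cong X^{\otimes n}$ be the closed span of the products of $n$ elements of $X$, with $X^0=A$. The gauge action $\gamma$ of the circle $\mathbb T$ fixes $A$, satisfies $\gamma_\lambda(\xi)=\lambda\xi$ on $X$, and commutes with $\sigma$. An element $x$ has *degree* $n$ if $\gamma_\lambda(x)=\lambda^nx$. For $n\geq0$ the elements of degree $n$ form the closed span of the sets $X^{n+k}(X^k)^*$, $k\ge0$. Every KMS state $\psi$ satisfies
$$\psi(\xi\eta^*)=\psi\big(\eta^*\sigma_{i\beta}(\xi)\big)\tag{2.2}$$
for analytic $\xi\in X^{n+k}$ and $\eta\in X^k$. Since $\eta^*\sigma_{i\beta}(\xi)\in X^n$, the state is determined by its values on the spaces $X^n$, $n\geq 0$.

For analytic $\xi$ write $\xi'=\sigma_{i\beta/2}(\xi)$. A *frame* is a finite family $I$ of analytic elements of $X$ with $\sum_{\xi\in I}\xi\xi^*\le1$. A net of frames is *exhaustive* if these sums form an approximate unit for $K(X)$; such nets exist. For a KMS functional $\omega$ on $A$ put
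$$(F\omega)(a)=\sup_I\sum_{\xi\in I}\omega(\xi'^*a\xi'),\qquad a\in A_+,$$
the supremum being over all frames.

**2.3. Theorem.** (Laca and Neshveyev [LN: Section 3].)

*(i) If $(F\omega)(1)<\infty$, then $F\omega$ is a KMS functional on $A$, and the supremum equals the limit along any exhaustive net. In particular $F$ is additive on such functionals.*

*(ii) A state $\phi$ on $A$ is the restriction of a KMS state on $\mathcal T$ if and only if it is a KMS state and $F\phi\le\phi$. It then has exactly one gauge invariant KMS extension $\psi_\phi$.*

*(iii) A KMS state $\psi$ extending $\phi$ factors through $\mathcal O$ if and only if $F\phi=\phi$ on $J$.*

In [LN] part (iii) is stated for the largest possible $J$. The proof is the same in general: $\psi(k_a)=F\phi(a)$, $(a-k_a)^*(a-k_a)=a^*a-k_{a^*a}$, and the left kernel of a KMS state is a two-sided ideal.

Note also that, by its definition as a supremum, $F$ preserves order and increasing limits.

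**2.4. Definition.** We let $\mathcal S$ be the convex set of KMS states $\phi$ on $A$ such that $F\phi\le\phi$, with equality on $J$. The *fiber* over $\phi\in\mathcal S$ is the set of all its KMS extensions to $\mathcal T$.

Thus the set of KMS states on $\mathcal O$ is the disjoint union of the fibers.

## 3. Gauge action.

In Sections 3 to 5 we fix $\phi\in\mathcal S$ and write $\psi=\psi_\phi$. Let $M=\pi_\psi(\mathcal T)''$, acting on the GNS space $H$, and suppress $\pi_\psi$ from the notation. Both $\sigma$ and $\gamma$ extend to $M$. Let $M_n$ be the set of elements of degree $n$ in $M$, which is the weak closure of the degree $n$ part of $\mathcal T$, and put $Z_n=Z(M)\cap M_n$.

We use the following facts from [BR: Section 5.3, especially 5.3.29]. The normal extension of $\psi$ to $M$ is faithful, with modular group $\sigma_{-\beta t}$. In particular $\sigma$ fixes $Z(M)$. The KMS functionals dominated by a multiple of $\psi$ are exactly the functionals $\psi(c\,\cdot)$ with $c\in Z(M)_+$, and $c$ is unique.

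Let $N$ be the weak closure of $A$ in $M$. By faithfulness $N\cong\pi_\phi(A)''$, and we write $\phi$ also for $\psi|_N$. By Takesaki's theorem there is a normal $\psi$-preserving conditional expectation $Q:M\to N$, and it commutes with $\sigma$.

**3.1. Lemma.** *$\phi$ is extreme in $\mathcal S$ if and only if $Z_0=\mathbb C$.*

*Proof.* By (2.3), $\mathcal S$ is affinely isomorphic to the set of gauge invariant KMS states on $\mathcal O$. The gauge invariant KMS functionals dominated by $\psi$ are the $\psi(c\,\cdot)$ with $c\in Z_0$ and $0\le c\le1$. ∎

**3.2. Definition.** A sequence $(w_n)_{n\ge1}$ in $M$ is *positive definite relative to* a projection $e$ if
$$c_m:=e+\sum_{n=1}^{m-1}\Big(1-\frac nm\Big)(w_n+w_n^*)\ge0\qquad\text{for all }m\ge1.$$

**3.3. Proposition.** *The fiber over $\phi$ is in affine bijection with the set of sequences $w_n\in Z_n$ that are positive definite relative to $1$. The state $\tilde\psi$ corresponding to $(w_n)$ satisfies $\tilde\psi(x)=\psi(w_n^*x)$ for $x$ of degree $n\geq 1$, and it is the weak\* limit of the states $\psi(c_m\,\cdot)$.*

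*Proof.* Let $\tilde\psi$ be in the fiber. By (2.3.ii), $\int\tilde\psi\circ\gamma_\lambda\,d\lambda=\psi$. So for continuous $g:\mathbb T\to[0,1]$ the KMS functional $\int g(\lambda)\,\tilde\psi\circ\gamma_\lambda\,d\lambda$ is dominated by $\psi$. Taking linear combinations, we find unique $w_n\in Z(M)$, $n\in\mathbb Z$, with
$$\int\lambda^{-n}\,\tilde\psi\circ\gamma_\lambda\,d\lambda=\psi(w_n^*\,\cdot).$$
This functional agrees with $\tilde\psi$ in degree $n$ and vanishes in the other degrees. By uniqueness, $w_n\in Z_n$, $w_0=1$ and $w_{-n}=w_n^*$. The integral of $\tilde\psi\circ\gamma_\lambda$ against the Fejér kernel is the positive functional $\psi(c_m\,\cdot)$, so $c_m\ge0$.

Conversely, given a positive definite sequence, the $\psi(c_m\,\cdot)$ are KMS states extending $\phi$. They converge on homogeneous elements, hence weak\*, to a KMS state with the stated values. The two constructions are inverse to each other. ∎

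**3.4. Corollary.** *If the fiber over $\phi$ contains an extreme KMS state $\tilde\psi$, then $\phi$ is extreme in $\mathcal S$.*

*Proof.* Let $f\in Z_0$ be a projection. The functionals $\psi(fc_m\,\cdot)$ converge to a KMS functional dominated by $\tilde\psi$, which must be $\psi(f)\tilde\psi$. Hence $\psi(fx)=\psi(f)\psi(x)$ for $x\in\mathcal T$ of degree zero, and so for $x\in M_0$. Taking $x=f$ shows that $f$ is $0$ or $1$. Now apply (3.1). ∎

## 4. Cycles.

The following notion involves only $A$, $X$ and the flow.

**4.1. Definition.** Let $\omega$ be a KMS state on $A$, and give $N_\omega=\pi_\omega(A)''$ the extension of $\sigma$. A *cycle of length $n\ge1$ over $\omega$* is a nonzero linear map $\varepsilon:X^n\to N_\omega$ such that
$$\varepsilon(a\xi b)=\pi_\omega(a)\varepsilon(\xi)\pi_\omega(b),\qquad \varepsilon\circ\sigma_t=\sigma_t\circ\varepsilon,\qquad \varepsilon(\xi)^*\varepsilon(\xi)\le\pi_\omega(\xi^*\xi)$$
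for all $a,b\in A$, $\xi\in X^n$ and $t\in\mathbb R$.

**4.2. Lemma.** *If $\varepsilon$ is such a cycle and $N_\omega$ is normally and unitally represented on a Hilbert space $K$, then $\xi\otimes k\mapsto\varepsilon(\xi)k$ defines a contraction $V:X^n\otimes_AK\to K$.*

*Proof.* Decomposing $K$ into cyclic subspaces, we may assume that it has a vector $k$ cyclic for $A$. Then the vectors $\xi\otimes k$ form a dense subspace, and $\|\varepsilon(\xi)k\|\le\|\xi\otimes k\|$. The resulting contraction sends $\xi\otimes ak=\xi a\otimes k$ to $\varepsilon(\xi)ak$, as required. ∎

Let $Y_n$ be the weak closure of $X^n$ in $M$. Then $Y_0=N$ and $Y_m^*Y_{m+n}\subseteq Y_n$, and $Y_mY_n$ spans a weakly dense subspace of $Y_{m+n}$. The module $Y_n$ is the self-dual completion [P] of $X^{\otimes n}\otimes_AN$, with multiplication corresponding to the tensor product, so it can be computed without knowing $M$. For $n\ge1$ put
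$$C_n=\{v\in Y_n:\ av=va\text{ and }\sigma_t(v)=v\text{ for all }a\in N,\ t\in\mathbb R\}.$$
Clearly $C_mC_n\subseteq C_{m+n}$.

Let $e_n$ be the projection onto $\overline{\rm span}\,X^nH$. Then $e_n\eta=\eta$ for $\eta\in Y_n$, and $e_n$ is the strong limit of any approximate unit of $K(X^n)$. We choose one consisting of finite sums $\sum\xi\xi^*\le1$ with $\xi\in X^n$.

**4.3. Proposition.** *The cycles of length $n$ over $\phi$ are exactly the maps $\xi\mapsto v^*\xi$, where $v\in C_n$ and $0<\|v\|\le1$.*

*Proof.* An element $v\in Y_n$ with $v^*X^n=0$ satisfies $v^*v=0$. It follows that the stated maps are nonzero, and they clearly satisfy (4.1).

Given a cycle $\varepsilon$, identify $X^n\otimes_AH$ with $e_nH$, extend the operator $V$ of (4.2) by zero, and put $v=V^*$. Then $v^*\xi=\varepsilon(\xi)$, and
$$v=e_nv=\lim\sum\xi\,\varepsilon(\xi)^*\in Y_n.$$
For $a\in A$, the elements $av-va$ and $\sigma_t(v)-v$ lie in $Y_n$, and their adjoints annihilate $X^n$ by (4.1). So they vanish. ∎

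**4.4. Lemma.** *Let $v\in C_n$ have polar decomposition $v=u|v|$. Then $|v|\in Z(N)$, $u\in C_n$, and*
$$u^*u=uu^*=:s(v)\in Z(N).$$
*Moreover any two elements of $C_n$ commute.*

*Proof.* The element $v^*v$ lies in $N$, commutes with $N$ and is fixed by $\sigma$. So $|v|$ and $s=u^*u$ are in $Z(N)$, and $u=\lim_{\delta\downarrow0}v(|v|+\delta)^{-1}$ is in $C_n$. From $u=us=su$ we get $uu^*\le s$. As $u$ is fixed by the modular group, $\psi(uu^*)=\psi(s)$. Faithfulness gives $uu^*=s$.

If $v_1\in C_n$, then $c=u^*v_1\in Z(N)$ and $sv_1=uc$. Hence $uv_1=u^2c=v_1u$, and therefore $vv_1=v_1v$. ∎

**4.5. Definition.** We let $z\in Z(N)$ be the supremum of the projections $s(v)$, for $v\in C_n$ and $n\ge1$.

The projection $z$ is fixed by $\sigma$ and $\gamma$, and it is zero exactly when there is no cycle over $\phi$. The projections $s(v)$ form an upward directed family. Indeed, if $u\in C_n$ and $u_1\in C_m$ are partial isometries, then $u^m+(1-s(u))u_1^n\in C_{mn}$ has support $s(u)\vee s(u_1)$.

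**4.6. Lemma.** *One has $zM_0z=zN$, and $z\le e_n$ for all $n$.*

*Proof.* Let $u\in C_q$ be a partial isometry, let $s=s(u)$, and let $\xi,\eta\in X^k$ with $k\ge1$. Both $\xi^*u^k$ and $\eta^*u^k$ lie in $Y_{kq-k}$, so $b=u^{*k}\xi\eta^*u^k$ lies in $N$. Therefore
$$s\xi\eta^*s=u^kbu^{*k}=bs\in N.$$
It follows that $sM_0s\subseteq N$, and letting $s$ increase to $z$ proves the first assertion. For the second, $u^n$ is in the weakly closed span of $Y_nY_{nq-n}$, so $e_nu^n=u^n$ and $s\le e_n$. ∎

## 5. Rotation of cycles and the center.

Let $\mathcal C=N'\cap zMz$. This algebra has unit $z$ and contains every $C_n$.

**5.1. Proposition.** *There is a unique unital \*-endomorphism $R$ of $\mathcal C$ such that*
$$R(y)\,\xi^*z=\xi^*y\qquad(y\in\mathcal C,\ \xi\in Y_1).$$
*It commutes with $\sigma$ and $\gamma$, and for every $n\ge1$:*

*(i) $R(C_n)\subseteq C_n$;*

*(ii) $z\eta=z\eta z$ for $\eta\in Y_n$, and $Y_n^*zH$ spans a dense subspace of $zH$;*

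*(iii) $R^n(y)\eta^*z=\eta^*y$ for $y\in\mathcal C$ and $\eta\in Y_n$;*

*(iv) $R^n(u)=u$ for every partial isometry $u\in C_n$.*

*Proof.* Let $r_n$ be the projection onto $\overline{\rm span}\,Y_n^*zH$. It is the unit of the weakly closed ideal of $N$ spanned by $Y_n^*zY_n$, so $r_n\in Z(N)$.

Let $y\in\mathcal C$, and take finitely many $\xi_i\in Y_1$ and $k_i\in H$. By (4.6) the entries of the positive matrix $[z\xi_j\xi_i^*z]$ lie in $N$, so they commute with $y$. Hence
$$\Big\|\sum_i\xi_i^*yk_i\Big\|^2=\sum_{i,j}\big\langle y^*y\,z\xi_j\xi_i^*z\,k_i,k_j\big\rangle\le\|y\|^2\Big\|\sum_i\xi_i^*zk_i\Big\|^2.$$
So the formula in the statement defines a unique bounded operator $R(y)=r_1R(y)r_1$.

The same commutation gives $R(y^*)=R(y)^*$. Also $R(y)R(y_1)\xi^*z=R(y)\xi^*zy_1=\xi^*yy_1$, so $R$ is multiplicative, and $R(z)=r_1$. The defining formula shows that $R(y)$ commutes with $M'$. It commutes with $N$ as well, since $a\xi^*=(\xi a^*)^*$. By uniqueness $R$ commutes with $\sigma$ and $\gamma$. We shall know that $R$ is a unital endomorphism of $\mathcal C$ once we show that $r_1=z$.

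(i) For $v\in C_n$ and $\xi,\eta\in Y_1$ we have $R(v)\xi^*z\eta=\xi^*v\eta\in Y_n$. Since $r_1$ is in the weakly closed span of the elements $\xi^*z\eta$, we get $R(v)=R(v)r_1\in Y_n$. Thus $R(v)\in C_n$.

(ii) If $u\in C_q$ is a partial isometry and $s=s(u)$, then $R(s)=s(R(u))\le z$ by (i). So $\xi^*s=R(s)\xi^*z$ has range in $zH$. Letting $s$ increase to $z$ gives $z\xi=z\xi z$ for $\xi\in Y_1$. By induction
$$z\xi_1\cdots\xi_n=(z\xi_1z)\cdots(z\xi_nz).\tag{$\dagger$}$$
Thus $z\eta=z\eta z$ on $Y_n$, and $r_n\le z$. On the other hand $u^n=zu^n$ lies in the weakly closed span of $zY_{nq-n}\,zY_n$, so $u^n(1-r_n)=0$. Hence $s\le r_n$, and $r_n=z$.

(iii) For products $\eta=\xi_1\cdots\xi_n$ this follows from $(\dagger)$ by induction, and it extends to $Y_n$ by continuity.

(iv) Let $s=s(u)$ and $\eta\in Y_n$. Then $\eta^*u\in N$, and $b=u\eta^*z\in zN$ by (4.6). Therefore
$$u\eta^*z=sb=bs=u(\eta^*u)u^*=\eta^*u=R^n(u)\eta^*z.$$
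By (ii), $R^n(u)=u$. ∎

**5.2. Corollary.** *The fixed point algebra of $R$ is $Z(zMz)=zZ(M)$.*

*Proof.* By $(\dagger)$ the von Neumann algebra $zMz$ is generated by $zN$ and $zX$. By (5.1.ii), an element $y\in\mathcal C$ is fixed by $R$ if and only if it commutes with $(zX)^*$. In that case $y^*$ is also fixed, so $y$ commutes with $zX$ too. ∎

For $n\ge1$ we put
$$D_n=\{v\in C_n:\ v\xi=z\xi v\ \text{ for all }\xi\in X\}.$$
In tensor notation the condition reads $v\otimes\xi=z\xi\otimes v$. Taking adjoints, it says that $R(v^*)=v^*$. So $D_n$ is the set of fixed points of $R$ in $C_n$.

**5.3. Theorem.** *For every $n\ge1$ the map $w\mapsto zw$ is a linear bijection from $Z_n$ onto $D_n$, and*
$$\psi(w^*\xi)=\phi\big((zw)^*\xi\big)\qquad(w\in Z_n,\ \xi\in X^n).$$
*If there is a cycle of length $q$ over $\phi$, then $D_{jq}\ne0$ for some $j$ with $1\le j\le q$.*

*Proof.* Let $w\in Z_n$ with $\|w\|\le1$. For $\xi\in X^n$ we have $\xi^*zw\in zM_0z\subseteq N$ by (5.1.ii) and (4.6). Thus
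$$zw=e_nzw=\lim\sum\xi\,(\xi^*zw)\in Y_n.$$
It follows that $zw\in C_n$, and $zw\in D_n$ by (5.2).

The map $\xi\mapsto(1-z)Q(w^*\xi)$ satisfies the three conditions of (4.1), the last one by the Schwarz inequality for $Q$. Its values lie in $(1-z)N$, whereas by (4.3) every cycle has values in $zN$. So this map is zero. Hence $Q(w^*\xi)=(zw)^*\xi$, which gives the displayed formula.

Suppose that $zw=0$. Then $\psi(w^*\,\cdot)$ vanishes on $X^n$. Since $w$ is central this functional satisfies (2.2), so it vanishes on $M_n$. In particular $\psi(w^*w)=0$, which proves injectivity.

If $v\in D_n$, then $v=zc$ for some $c\in Z(M)$ by (5.2). The component $w$ of degree $n$ of $c$ lies in $Z_n$ and satisfies $zw=v$. This proves surjectivity.

Finally, given a cycle of length $q$, choose a nonzero partial isometry $u\in C_q$. By (5.1) and (4.4), the elements $u,R(u),\dots,R^{q-1}(u)$ lie in $C_q$, commute, and are cyclically permuted by $R$. So their $j$-th elementary symmetric polynomial belongs to $D_{jq}$. If these polynomials vanished for all $j=1,\dots,q$, we would have
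$$u^q=\prod_{k=0}^{q-1}\big(u-R^k(u)\big)=0.$$
This is impossible, because $u$ is unitary on $s(u)H\neq0$. ∎

## 6. Periodic states.

We now let $\phi$ vary, and determine which extreme points of $\mathcal S$ admit a cycle.

**6.1. Definition.** A KMS state $\omega$ on $A$ is *periodic* if $N_\omega$ is a factor and there is a cycle over $\omega$. It is *summable* if all the iterates $F^n\omega$ are finite and $\sup_n(F^n\omega)(1)<\infty$.

Such a state is not required to lie in $\mathcal S$.

**6.2. Lemma.** *If $\omega$ is summable and periodic, with a cycle $\varepsilon$ of length $q$, then $F^q\omega\ge\omega$.*

*Proof.* Let $(\pi,K,\Omega)$ be the GNS triple of $\omega$, with modular operator $\Delta$ and modular conjugation $\mathcal J$. The operator $V$ of (4.2) intertwines the left actions of $A$, and $V(1\otimes b)=bV$ for $b\in N_\omega'$. So $VV^*$ is central in $N_\omega$, and hence is a scalar $c>0$. In particular $\varepsilon(\xi)^*\varepsilon(\xi)\le c\,\pi(\xi^*\xi)$.

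For analytic $\xi\in X^q$, equivariance gives
$$\varepsilon(\xi')\Omega=\Delta^{1/2}\varepsilon(\xi)\Omega=\mathcal J\varepsilon(\xi)^*\mathcal J\Omega.$$
Let $I_1,\dots,I_q$ be frames, and let $\xi$ run over the products $\xi_1\cdots\xi_q$ with $\xi_j\in I_j$. For $a\in A_+$, applying the definition of $F$ repeatedly, we obtain
$$F^q\omega(a)\ge\sum_\xi\omega(\xi'^*a\xi')\ge c^{-1}\sum_\xi\|\pi(a)^{1/2}\varepsilon(\xi')\Omega\|^2=c^{-1}\langle\pi(a)\mathcal JT\mathcal J\Omega,\Omega\rangle,$$
where
$$T=\sum_\xi\varepsilon(\xi)\varepsilon(\xi)^*=V\Big(\sum_\xi\xi\xi^*\otimes1\Big)V^*.$$
Let $I_q$, then $I_{q-1}$, and so on, run through an exhaustive net. In this iterated limit $T$ tends strongly to $VV^*=c$. Thus $F^q\omega(a)\ge\omega(a)$. ∎

By (6.2) the bounded sequence $\sum_{k=n}^{n+q-1}F^k\omega$ increases with $n$. Its limit $\tilde\omega$ is a KMS functional with $F\tilde\omega=\tilde\omega$ and $\tilde\omega\ge\omega$. We put
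$$\phi_\omega=\tilde\omega/\tilde\omega(1)\in\mathcal S.$$
This is the normalized Cesàro limit of the $F^n\omega$, so it does not depend on $q$.

**6.3. Proposition.** *If $\omega$ is summable and periodic, then $\phi_\omega$ is extreme in $\mathcal S$ and admits a cycle. Moreover, in the notation of Sections 3 to 5 for $\phi=\phi_\omega$, one has $\omega=\phi(g\,\cdot)/\phi(g)$ for a minimal projection $g$ of $zZ(N)$.*

*Proof.* Since $\omega$ is dominated by a multiple of $\phi$, it has a density in $Z(N)$. Let $g$ be the support of this density. Then $gN\cong N_\omega$ is a factor, so $g$ is minimal in $Z(N)$ and $\omega=\phi(g\,\cdot)/\phi(g)$. A cycle over $\omega$ is therefore a cycle over $\phi$ with values in $gN$. Hence $gz\ne0$, and so $g\le z$.

Let $f\in Z_0$ be a projection. By (4.6), $gf\in gZ(N)$, so $gf$ is $0$ or $g$. Replacing $f$ by $1-f$ if necessary, we may assume $g\le f$. We must show that $f=1$.

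The functional $\rho=\psi(f\,\cdot)|_A$ satisfies $F\rho\le\rho$ by (2.3), and $\phi(g)\omega\le\rho$. Hence $\phi(g)F^k\omega\le\rho$ for all $k$, and so $\phi\le C\rho$ for some constant $C$. As $F\phi=\phi$, the KMS functional $\chi=C\rho-\phi$ satisfies $F\chi\le\chi$. So it has a positive gauge invariant KMS extension $\tilde\chi$ to $\mathcal T$. By the uniqueness in (2.3.ii),
$$\psi+\tilde\chi=C\psi(f\,\cdot).$$
Thus $\psi\le C\psi(f\,\cdot)$ on $\mathcal T$, hence on $M$, and $\psi(1-f)=0$. Now apply (3.1). ∎

**6.4. Proposition.** *Let $\phi$ be an extreme point of $\mathcal S$ admitting a cycle.*

*(i) There are $p\ge1$ and a unitary $w\in Z_p$ such that $Z_{kp}=\mathbb Cw^k$ for all $k$, and $Z_n=0$ if $p\nmid n$. Thus $p$ is the least $n$ with $D_n\ne0$, and $v=zw$ spans $D_p$.*

*(ii) The algebra $zZ(N)$ has finite dimension $d$ dividing $p$. Its minimal projections can be listed as $z_k$, $k\in\mathbb Z/d$, with $R(z_k)=z_{k+1}$.*

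*(iii) The summable periodic states $\omega$ with $\phi_\omega=\phi$ are exactly the $d$ states $\omega_k=\phi(z_k\,\cdot)/\phi(z_k)$.*

*Proof.* (i) Since $Z_0=\mathbb C$, each nonzero $Z_n$ is spanned by a unitary. So $\{n:Z_n\ne0\}$ is a subgroup of $\mathbb Z$, and it is nontrivial by (5.3).

(ii) By (4.6), $zZ(N)=\mathcal C\cap M_0$, so this algebra is invariant under $R$. For $c\in zZ(N)$, (5.1.iii) with $\eta=v$ gives $R^p(c)v^*=v^*c=cv^*$, so $R^p(c)=c$. By (5.2) and averaging over $\gamma$, the fixed points of $R$ in $zZ(N)$ are $zZ_0=\mathbb Cz$.

Hence for every nonzero projection $g\in zZ(N)$, the sum $\sum_{k<p}R^k(g)$ equals $tz$ for some $t\geq1$. For $g=z$ it equals $pz$. So there are at most $p$ mutually orthogonal nonzero projections, and $zZ(N)$ is finite dimensional. The group $\mathbb Z/p$ permutes its minimal projections transitively, which proves (ii).

(iii) The algebra $z_kN$ is a factor and $\xi\mapsto z_kv^*\xi$ is a cycle, so $\omega_k$ is periodic. It is summable because $F^n\omega_k\le\phi/\phi(z_k)$ for all $n$. The same bound gives $\phi_{\omega_k}\le C\phi$ for some $C>1$. Since $F\phi_{\omega_k}=\phi_{\omega_k}$, the functional $(C\phi-\phi_{\omega_k})/(C-1)$ lies in $\mathcal S$. Extremality gives $\phi_{\omega_k}=\phi$. By (6.3) there are no other such states. ∎

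We call $\{\omega_0,\dots,\omega_{d-1}\}$ a *periodic orbit*.

## 7. KMS states.

We can now assemble the main result. The objects $z$ and $D_n$ below are those attached to the state $\phi$ under discussion.

**7.1. Theorem.** *Assume (2.1).*

*(i) The KMS$_\beta$ states on $\mathcal O$ are in bijection with the pairs $(\phi,(v_n)_{n\geq1})$, where $\phi\in\mathcal S$, $v_n\in D_n$, and $(v_n)$ is positive definite relative to $z$. The state $\tilde\psi$ corresponding to such a pair is determined by (2.2) and*
$$\tilde\psi|_A=\phi,\qquad\tilde\psi(\xi)=\phi(v_n^*\xi)\quad(\xi\in X^n,\ n\ge1).$$

*(ii) A state $\phi\in\mathcal S$ has a unique KMS$_\beta$ extension if and only if there is no cycle over $\phi$.*

*(iii) The map $\omega\mapsto\phi_\omega$ is a finite-to-one map from the summable periodic states onto the extreme points of $\mathcal S$ that admit a cycle. The fiber over $\phi_\omega$ is affinely isomorphic to the set of probability measures on $\mathbb T$.*

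*(iv) The extreme KMS$_\beta$ states on $\mathcal O$ are, without repetition:*

* *the states $\psi_\phi$, for $\phi$ extreme in $\mathcal S$ and not of the form $\phi_\omega$;*
* *the extensions $\psi_{\phi,\lambda}$, $\lambda\in\mathbb T$, of the states $\phi$ of the form $\phi_\omega$, given on $\xi\in X^n$, $n\geq1$, by*
$$\psi_{\phi,\lambda}(\xi)=\begin{cases}\lambda^k\phi(v^{*k}\xi)&\text{if }n=kp,\\0&\text{if }p\nmid n,\end{cases}$$
*with $p$ and $v$ as in (6.4). They satisfy $\psi_{\phi,\lambda}\circ\gamma_\zeta=\psi_{\phi,\zeta^p\lambda}$.*

*(v) Restriction to $A$ is a bijection from the KMS$_\beta$ states onto $\mathcal S$ (equivalently, every KMS$_\beta$ state is gauge invariant) if and only if $A$ has no summable periodic state.*

*Proof.* (i) By (3.3) and (5.3), it remains to check that a sequence $w_n\in Z_n$ is positive definite relative to $1$ if and only if $(zw_n)$ is positive definite relative to $z$. Let $f\in Z_0$ be the central support of $z$ in $M$. The element $(1-f)w_n\in Z_n$ is annihilated by $z$, so it vanishes by (5.3). Thus $c_m=(1-f)+fc_m$. Multiplication by $z$ is an injective \*-homomorphism on $fZ(M)$, so $c_m\ge0$ if and only if $zc_m\ge0$.

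(ii) If there is no cycle then all the $D_n$ vanish. Otherwise (5.3) provides a nonzero element of some $D_n$, which we scale to have norm at most $1/2$. The sequence having this as its only nonzero term is positive definite, and it gives an extension different from $\psi_\phi$.

(iii) The first assertion follows from (6.3) and (6.4). For $\phi=\phi_\omega$, the sequences in (3.3) have the form $w_{kp}=\bar t_kw^k$ with $t_k\in\mathbb C$, the other terms being zero. The spectrum of $w$ is invariant under rotations, so it is $\mathbb T$. Positive definiteness therefore means that the Fejér sums of
$$1+\sum_{k\ge1}\big(t_k\zeta^{-kp}+\bar t_k\zeta^{kp}\big)$$
are nonnegative on $\mathbb T$. By Herglotz's theorem this holds if and only if $t_k=\int\lambda^k\,d\mu(\lambda)$ for a probability measure $\mu$ on $\mathbb T$, which is then unique.

(iv) By (3.4), an extreme KMS state lies over an extreme point of $\mathcal S$. The fiber over an extreme point is a face. By (ii) and (iii) it is either the single point $\psi_\phi$, or a copy of the probability measures on $\mathbb T$. In the second case the point masses give the states $\psi_{\phi,\lambda}$.

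(v) If there is no summable periodic state, then all extreme KMS states are gauge invariant by (iv). Hence all KMS states are, by the Krein–Milman theorem. The converse follows from (iii). ∎

The condition in (v) does not involve $J$. So the gauge symmetry breaks on all relative Cuntz–Pimsner algebras of $X$ at once, or on none. For $\beta=0$ the theorem describes all of their tracial states.

## 8. Crossed-products by endomorphisms.

Let $\alpha$ be a unital endomorphism of $A$ and let $\mathcal L$ be a transfer operator, that is, a positive linear map with $\mathcal L(\alpha(a)b)=a\mathcal L(b)$. Exel's Toeplitz algebra [E1] is universally generated by $A$ and an element $S$ with $Sa=\alpha(a)S$ and $S^*aS=\mathcal L(a)$. By [BrR] it is the algebra $\mathcal T$ of the correspondence $X=\overline{AS}$, and $A\rtimes_{\alpha,\mathcal L}\mathbb N$ is the algebra $\mathcal O$ for the ideal $J$ of all elements acting compactly. Note that $X^n=\overline{AS^n}$.

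Fix a positive invertible $h\in Z(A)$, and let $\sigma$ fix $A$ and satisfy $\sigma_t(S)=h^{it}S$, subject to the convention (2.1.v). As in [E2], write $h^{[n]}=h\,\alpha(h)\cdots\alpha^{n-1}(h)$; the factors commute. The factorial KMS states of $A$ are now its extreme tracial states.

By the *finite index case* we mean that $\alpha$ is injective and $\mathcal L=\alpha^{-1}E$, where $E$ is a conditional expectation onto $\alpha(A)$ with a finite quasi-basis $\{x_i\}$ [W]. Thus $a=\sum_ix_iE(x_i^*a)$ for all $a$, and $\mathrm{ind}(E)=\sum_ix_ix_i^*$.

**8.1. Proposition.** *An extreme tracial state $\omega$ admits a cycle of length $q$ if and only if*

*(a) $\pi_\omega\circ\alpha^q=\mathrm{Ad}\,u\circ\pi_\omega$ for some unitary $u\in N_\omega$,*

*(b) $\omega(h^{[q]})^\beta=1$, and*

*(c) $\omega\le C\,\omega\circ\mathcal L^q$ for some $C>0$.*

*In the finite index case (c) follows from (a).*

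*Proof.* Write $\pi=\pi_\omega$. Under (a), $\pi(h^{[q]})$ commutes with the weakly dense subalgebra $\pi(\alpha^q(A))$, so it is the scalar $\omega(h^{[q]})$. Hence, under (a), a nonzero map of the form $aS^q\mapsto c\,\pi(a)u$ is equivariant if and only if (b) holds.

Let $\varepsilon$ be a cycle and put $y=\varepsilon(S^q)$. Then $\varepsilon(aS^q)=\pi(a)y$, so $y\ne0$, and $y\pi(a)=\pi(\alpha^q(a))y$. Thus $y^*y$ is central. Since $N_\omega$ is a finite factor, $y=cu$ with $c>0$ and $u$ unitary. This gives (a), and hence (b). The inequality in (4.1) gives $c^2\omega(a^*a)\le\omega(\mathcal L^q(a^*a))$, which is (c).

Conversely, assume (a), (b) and (c). For $a,b\in A$ we have
$$\omega\big(\pi(b)^*u^*\pi(a^*a)u\pi(b)\big)=\omega\big(\alpha^q(b)^*a^*a\,\alpha^q(b)\big)\le C\,\omega\big(b^*\mathcal L^q(a^*a)b\big).$$
Hence $u^*\pi(a^*a)u\le C\pi(\mathcal L^q(a^*a))$. So $aS^q\mapsto C^{-1/2}\pi(a)u$ is well defined and extends to a cycle.

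In the finite index case, the Cauchy–Schwarz inequality applied to $a=\sum_ix_iE(x_i^*a)$ gives the Pimsner–Popa inequality $a^*a\le\|\mathrm{ind}(E)\|\,E(a^*a)$. By iteration, $a\le\|\mathrm{ind}(E)\|^q\alpha^q\mathcal L^q(a)$ for $a\ge0$. Since (a) implies $\omega\circ\alpha^q=\omega$, (c) follows. ∎

**8.2. Proposition.** *Let $\omega$ be summable and periodic, and let $d$ and $p$ be the integers attached to $\phi_\omega$ by (6.4).*

*(i) The periodic orbit of $\omega$ is $\{\omega\circ\alpha^k:k\geq0\}$, and $d$ is the least positive integer with $\omega\circ\alpha^d=\omega$.*

*(ii) $\alpha^d$ induces an automorphism $\theta$ of $N_\omega$, and $p=dm$, where $m$ is the least positive integer such that $\theta^m=\mathrm{Ad}\,u$ for a unitary $u\in N_\omega$ with $\theta(u)=u$.*

*Proof.* Use the notation of (6.4), with $\omega=\omega_0$. By (5.1), the element $s_k=z_kS$ equals $z_kSz_{k+1}$. It is nonzero because $z_k\le e_1$, and it satisfies $s_ka=\alpha(a)s_k$ for $a\in A$. So $s_k^*s_k$ is a nonzero central element of the factor $z_{k+1}N$. Let $U_k$ be the positive multiple of $s_k$ with $U_k^*U_k=z_{k+1}$.

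Then $U=U_0\cdots U_{d-1}$ is an isometry in $z_0Mz_0$. The isometry $v^*U^{p/d}$ lies in the finite algebra $z_0N$, so it is unitary there. Hence $U$ is unitary in $z_0Mz_0$, and $U_0U_0^*=z_0$. By symmetry $U_kU_k^*=z_k$ for all $k$.

By (4.6), $\mathrm{Ad}\,U_k$ is an isomorphism from $z_{k+1}N$ onto $z_kN$, and it sends $az_{k+1}$ to $\alpha(a)z_k$. Uniqueness of the trace on a finite factor gives $\omega_k\circ\alpha=\omega_{k+1}$. This proves (i), and shows that $\alpha^d$ induces $\theta=\mathrm{Ad}\,U$ on $z_0N\cong N_\omega$.

The element $z_0S^nS^{*j}z_0$ is zero unless $d$ divides $n-j$, in which case it is a multiple of $U^{(n-j)/d}$. So the homogeneous elements of $z_0Mz_0$ are the $bU^l$ with $b\in z_0N$ and $l\in\mathbb Z$, of degree $dl$. Such an element is central if and only if $\theta(b)=b$ and $b\theta^l(a)=ab$ for all $a\in z_0N$. For $b\neq0$ this means that $b$ is a multiple of $u^*$, where $u$ is a $\theta$-fixed unitary implementing $\theta^l$.

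The central support of $z_0$ lies in $Z_0=\mathbb C$. So $Z(M)\cong Z(z_0Mz_0)$, with degrees preserved, and $p=dm$. ∎

If $m_0$ is the least positive integer such that $\theta^{m_0}$ is inner, say $\theta^{m_0}=\mathrm{Ad}\,u_0$, then $\theta(u_0)=\kappa u_0$ for an $m_0$-th root of unity $\kappa$. This is Connes' obstruction [Co], and $m$ is $m_0$ times the order of $\kappa$.

**8.3. Theorem.** *In the finite index case, let $h\in Z(A)$ be any positive invertible element and let $\beta$ be any real number. Put*
$$P(a)=\sum_i\mathcal L(x_i^*h^{-\beta}ax_i),\qquad a\in A.$$
*Let $\Pi$ be the set of extreme tracial states $\omega$ on $A$ that satisfy (8.1.a) and (8.1.b) for some $q\geq1$, and for which $\sup_n\omega(P^n(1))<\infty$.*

*(i) Restriction maps the KMS$_\beta$ states of $A\rtimes_{\alpha,\mathcal L}\mathbb N$ onto the set $\mathcal S$ of tracial states $\phi$ with $\phi\circ P=\phi$. It is a bijection if and only if $\Pi$ is empty.*

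*(ii) For $\omega\in\Pi$, the normalized Cesàro limit $\phi_\omega$ of $\omega\circ P^n$ exists and is extreme in $\mathcal S$. Two elements of $\Pi$ have the same limit if and only if they lie in the same $\alpha$-orbit.*

*(iii) The extreme KMS$_\beta$ states consist of one circle $\{\psi_{\phi,\lambda}\}_{\lambda\in\mathbb T}$ over each $\phi=\phi_\omega$, and one state over each other extreme point of $\mathcal S$.*

*(iv) The stabilizer of $\psi_{\phi,\lambda}$ in the gauge group has order $p=dm$, as in (8.2). With $y=v^*S^p\in\pi_\phi(A)''$, one has for $a,b\in A$ and $j,n\geq0$*
$$\psi_{\phi,\lambda}(aS^{j+n}S^{*j}b)=\begin{cases}\lambda^k\,\phi\big(\mathcal L^j\big(ba\,(h^{[j]})^{-\beta}\big)\,y^k\big)&\text{if }n=kp,\\0&\text{if }p\nmid n,\end{cases}$$
*where $y^0=1$.*

*The same conclusions hold for an arbitrary unital endomorphism and transfer operator, provided that $\mathcal S$ is defined by (2.4), $\omega\circ P^n$ is replaced by $F^n\omega$, and (8.1.c) is added to the definition of $\Pi$.*

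*Proof.* In the finite index case $\sum_ix_iSS^*x_i^*$ acts as the identity on $X$. So $J=A$, and the single frame $\{x_iS\}$ is exhaustive. Since $(x_iS)'=x_ih^{-\beta/2}S$, (2.3.i) gives $F\omega=\omega\circ P$.

In either case $\Pi$ is the set of summable periodic states, by (8.1). Everything except the last formula now follows from (7.1) and (8.2). For that formula, the KMS condition gives
$$\psi_{\phi,\lambda}(aS^{j+n}S^{*j}b)=\psi_{\phi,\lambda}\big(\mathcal L^j(ba\,(h^{[j]})^{-\beta})\,S^n\big),$$
and by (5.1.ii) we have $v^{*k}aS^{kp}=a(w^*zS^p)^k=ay^k$ for $k\geq1$. ∎

If $h\ge c>1$ and $\beta>0$, then (8.1.b) never holds, so $\Pi$ is empty. If also $E(ab)=E(ba)$, then $P(a)=\mathcal L(h^{-\beta}\mathrm{ind}(E)a)$, and every $P$-invariant state is tracial. This recovers the bijection of [E2: 9.6].

## 9. The commutative case and an example.

Let $T$ be a surjective local homeomorphism of a compact metric space, let $\alpha(f)=f\circ T$, and let $\mathcal L$ average over preimages. Then $\Pi$ consists of the evaluations at the points $x$ such that, for some $q$,
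$$T^qx=x,\qquad h^{[q]}(x)^\beta=1,\qquad\sup_n\sum_{T^ny=x}h^{[n]}(y)^{-\beta}<\infty.$$
These correspond to the periodic orbits that are consistent and summable in the sense of [T1]. In this case (8.3) also follows from [N].

The next example shows an effect that the action on traces cannot detect. Its potential is of Hofbauer's type [H]; for phase transitions of this kind on $\mathcal O_2$ see [T2].

Let $T$ be the shift on $\Sigma=\{0,1\}^{\mathbb N}$. Let $B$ be a unital C\*-algebra with a unique tracial state $\mathrm{tr}$, and let $\theta$ be an automorphism of $B$. On $A=C(\Sigma,B)$ put
$$\alpha(f)(x)=\theta(f(Tx)),\qquad\mathcal L(f)(x)=\tfrac12\,\theta^{-1}\big(f(0x)+f(1x)\big).$$
This is a finite index case: a quasi-basis is given by $\sqrt2$ times the indicator functions of the two cylinders of length one. Define a continuous scalar function $h$ by
$$h(0^\infty)=1,\qquad h(0^k1\cdots)=\frac{k+2}{k+1}\quad(k\ge0).$$
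Thus $h>1$ except at one point. The Ruelle operator is
$$P(f)(x)=\sum_{i=0,1}h(ix)^{-\beta}\,\theta^{-1}(f(ix)).$$

The tracial states of $A$ are the $\mu\otimes\mathrm{tr}$, with $\mu$ a probability measure on $\Sigma$. So neither $\mathcal S$ nor the actions of $\alpha$ and $P$ on traces depend on $\theta$.

For $\beta=0$ we have $P^n(1)=2^n$, so $\Pi$ is empty. For $\beta\ne0$, condition (8.1.b) leaves only the candidate $\omega=\delta_{0^\infty}\otimes\mathrm{tr}$. Each iterated preimage of $0^\infty$ is uniquely a finite string of blocks $0^k1$ followed by $0^\infty$, and the product of the values of $h$ along such a block is $k+2$. Hence
$$\sup_n\omega(P^n(1))=\sum_{r\ge0}\Big(\sum_{k\ge0}(k+2)^{-\beta}\Big)^r.$$
This is finite exactly when $\beta>\beta_0$, where $\beta_0\approx1.73$ is the point at which the Riemann zeta function equals $2$. Finally, (8.1.a) says that a power of $\theta$ is inner on $\pi_{\rm tr}(B)''$.

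By (8.3), the gauge symmetry is therefore broken if and only if $\beta>\beta_0$ and some positive power of $\theta$ is inner on $\pi_{\rm tr}(B)''$. There is then exactly one circle of extreme KMS$_\beta$ states that are not gauge invariant, and their stabilizer has the order $m$ of (8.2). For $B=\bigotimes_{\mathbb Z}M_2(\mathbb C)$, the circle is present for all $\beta>\beta_0$ when $\theta$ is the identity, and it is absent for every $\beta$ when $\theta$ is the tensor shift.
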